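\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{paralist}
\usepackage[hidelinks]{hyperref}
\newcommand\RR{{\mathbb R}}
\newcommand\FF{{\mathbb F}}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Extremal edge-antipodal polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polytope is \emph{edge-antipodal} if the two ends of each of its edges lie on distinct parallel supporting hyperplanes. We show that the maximum number of vertices of a $d$-dimensional edge-antipodal polytope is $d^{(1/2+o(1))d}$. In particular, the suggested bound $2^d$ fails, and so does every exponential bound.
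\end{abstract}
\maketitle

\section{Introduction}

This paper is about polytopes all of whose edges are as long as possible: A polytope is \emph{edge-antipodal} if the two ends of every edge lie on distinct parallel supporting hyperplanes. For example, all $0/1$-polytopes have this property. If the condition is imposed on all pairs of vertices, then a $d$-polytope has at most $2^d$ vertices, by a theorem of Danzer \& Gr\"unbaum \cite{DG}. Edge-antipodal polytopes were introduced by Talata \cite{Tal}. In an equivalent form (cf.~Proposition~\ref{prop:norm}) they arose in the work of Lawlor \& Morgan \cite{LM} on cones that minimize a surface energy, and both sources lead to the same question: How many vertices can such a polytope have?

Let $a(d)$ be the maximum in dimension $d$. Csik\'os \cite{Cs} proved that $a(3)\le12$, and Bezdek, Bisztriczky \& B\"or\"oczky \cite{BBB} that $a(3)=8$. P\'or showed that $a(d)$ is always finite (see \cite{Sw}). To our knowledge, the best general bounds so far were
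\[
2^d\le a(d)\le\bigl(\tfrac d2+1\bigr)^d .
\]
The lower bound comes from the cube. The upper bound is due to Swanepoel \cite{Sw}, who suggested that $a(d)$ is at most exponential in $d$, and perhaps equal to $2^d$. For more on these polytopes, see \cite{BB}.

Here we show that $a(d)$ grows faster than any exponential function, and we determine $\log a(d)$ asymptotically. More precisely (see Theorem~\ref{thm:main}), there are absolute constants $c,C>0$ such that
\[
\Bigl(\frac{cd}{\log d}\Bigr)^{d/2}\le a(d)\le (Cd)^{d/2}
\]
for large $d$. The results fall into three groups:
\begin{compactenum}[(1)]
\item edge-antipodal $d$-polytopes with more than $2^d$ vertices, for every $d\ge231$ (Corollary~\ref{cor:hexagons});
\item the lower bound above, by examples whose edges are all diameters in a smooth and strictly convex norm (Corollary~\ref{cor:smooth});
\item the upper bound above, which halves the exponent in Swanepoel's bound (Lemma~\ref{lem:upper}).
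\end{compactenum}

We comment on where the ideas come from. The first two results rest on the windmill construction of Tran \& Ziegler \cite[Section~5]{TZ}, which was in turn inspired by Moon \& Moser \cite{MM}. The edge polytope of a windmill graph has only linearly many vertices, but exponentially many facets, since a facet can be chosen independently in each blade of the windmill. We use centrally symmetric polytopes as blades, and we turn facets into vertices by placing new points slightly beyond them. Changing the choice in a single blade has little effect on such a point, and this makes it antipodal to all the old vertices. The new points do not span any edges, and the old ones are made pairwise antipodal by a few extra coordinates, which we take from a cube or from the edge polytope of a hypergraph. For the third result we combine an averaging argument like the one in \cite{Sw} with a device of Bronshtein \& Ivanov \cite{BI} from polytopal approximation, and with Milman's $M$-ellipsoid \cite{Mil}.

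The remainder has four sections and an appendix. Section~\ref{sec:prelim} contains the definitions and the translation to normed spaces.

In Section~\ref{sec:hubs} we construct large strictly antipodal sets in few dimensions from hypergraphs. They will be the hubs of our windmills.

In Section~\ref{sec:windmills} we define windmill polytopes and give a criterion for them to be edge-antipodal. With hexagons as blades, this already beats the cube.

In Section~\ref{sec:many} we prove both bounds on $a(d)$. The packing and covering estimates needed there are collected in the appendix.

\section{Preliminaries}\label{sec:prelim}

All polytopes are convex, and $\log$ is the natural logarithm. We write $|\cdot|$ for the Euclidean norm of a vector and for the cardinality of a set, and $\|\cdot\|$ for other norms. The \emph{difference body} of a polytope $P$ is $P-P=\{x-y:x,y\in P\}$. For an origin-symmetric convex body $D\subset\RR^d$, the polar body is $D^\circ=\{\psi:\langle\psi,x\rangle\le1\text{ for all }x\in D\}$.

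\begin{definition}
Two points $u,v$ of a finite set $S\subset\RR^d$ are \emph{antipodal} in $S$ if there is a linear functional $\varphi$ with $\varphi(v)<\varphi(u)$ and
\[
\varphi(v)\le\varphi(x)\le\varphi(u)\quad\text{for all }x\in S\setminus\{u,v\}.
\]
They are \emph{strictly antipodal} if all these inequalities can be made strict. The set $S$ is \emph{(strictly) antipodal} if any two of its points are. A polytope is \emph{(strictly) edge-antipodal} if the ends of each edge are (strictly) antipodal in its vertex set.
\end{definition}

These properties are affinely invariant, and they do not depend on the ambient space. Note that every point $u$ of an antipodal set $S$ is a vertex of $\conv S$. Indeed, if $u$ were a convex combination of other points of $S$, one of which is $v$ with positive weight, then every functional that is maximal at $u$ would take the same value at $v$.

\begin{example}
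Two distinct vertices of a cube differ in some coordinate, and this coordinate shows that they are antipodal. Thus every set of vertices of a cube is antipodal.
\end{example}

We will mostly bound the dimension of a polytope from above. The next lemma allows us to reach a prescribed dimension afterwards.

\begin{lemma}\label{lem:pyramid}
Let $P$ be an edge-antipodal polytope. Then the prism and the pyramid over $P$ are edge-antipodal. If $P$ is strictly edge-antipodal, then so is the pyramid.
\end{lemma}

\begin{proof}
Let $P\subset\RR^d$ be full-dimensional, and place the apex of the pyramid at height $x_{d+1}=1$ above an interior point of $P$. For the edges that come from edges of $P$ we use the old functionals, which do not involve $x_{d+1}$. For the vertical edges of the prism we use $x_{d+1}$. For the edge between the apex and a vertex $v$ we use $x_{d+1}+\varepsilon\lambda$, where $\lambda$ attains its minimum on $P$ only at $v$, and $\varepsilon>0$ is small.
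\end{proof}

A polytope in a normed space is \emph{subequilateral} if the length of each edge equals the diameter of the polytope. The first part of the following statement is known, see \cite{Sw}.

\begin{proposition}\label{prop:norm}
Let $P\subset\RR^d$ be a $d$-polytope.
\begin{compactenum}[\rm(i)]
\item $P$ is edge-antipodal if and only if it is subequilateral for some norm.
\item If $P$ is strictly edge-antipodal, then it is subequilateral for some smooth and strictly convex norm.
\end{compactenum}
\end{proposition}

\begin{proof}
(i) Two vertices $u,v$ are antipodal exactly if $u-v$ lies on the boundary of $P-P$. So an edge-antipodal polytope is subequilateral for the norm with unit ball $P-P$. Conversely, if $P$ is subequilateral of diameter $1$, then the unit ball contains $P-P$ and has all edge vectors on its boundary. Hence they lie on the boundary of $P-P$.

(ii) Now all edge vectors are vertices of $P-P$. Let $\pm z_1,\dots,\pm z_m$ be the vertices of $P-P$. Choose linear functionals $\ell_i$ with $\ell_i(z_i)=1$ and $|\ell_i(z_j)|<1$ for $j\ne i$. Up to scaling, each $\ell_i$ may be taken from an open cone. Since $m\ge d$, we can therefore assume that the $\ell_i$ span the dual space. For a large even integer $p$, the matrix $(\ell_i(z_j)^p)_{i,j}$ is close to the identity. Thus there are numbers $c_i>0$ with $\sum_ic_i\ell_i(z_j)^p=1$ for all $j$. The norm $\bigl(\sum_ic_i\ell_i(x)^p\bigr)^{1/p}$ is smooth and strictly convex, and all vertices of $P-P$ lie on its unit sphere.
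\end{proof}

\section{Hubs from edge polytopes}\label{sec:hubs}

Later we will attach labels to the points of a configuration in order to make them pairwise antipodal. Each point gets several labels, which cancel when they are averaged.

\begin{definition}
A \emph{hub} in $\RR^h$ is an antipodal set $H\subset\RR^h\setminus\{0\}$, together with a partition of $H$ into \emph{classes}, each of which has barycenter $0$. The hub is \emph{strict} if $H$ is strictly antipodal.
\end{definition}

Since $0\notin H$, every class has at least two points.

\begin{example}\label{ex:cube}
The set $\{-1,1\}^h$, partitioned into the pairs $\{z,-z\}$, is a hub with $2^{h-1}$ classes. For $h\ge2$ it is not strict.
\end{example}

The \emph{edge polytope} of a hypergraph is the convex hull of the incidence vectors of its edges. Its vertices form a strictly antipodal set if the edges have equal size and small pairwise intersections. Moreover, all perfect matchings have the same barycenter. We apply this to the Reed--Solomon set system of Kautz \& Singleton \cite{KS}.

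\begin{lemma}\label{lem:hub}
For every odd prime $q$ there is a strict hub in $\RR^{q^2}$ with $q^{(q-1)/2}$ classes.
\end{lemma}

\begin{proof}
Consider the hypergraph on $\FF_q\times\FF_q$ with the edges
\[
E_f=\{(t,f(t)):t\in\FF_q\},\qquad f\in\FF_q[T],\quad \deg f\le\tfrac{q-1}2 .
\]
Every edge has $q$ vertices, and two distinct edges share at most $\frac{q-1}2$ of them. Let $\chi_f$ be the incidence vector of $E_f$. For $f\ne g$, the functional $\langle\chi_f-\chi_g,\cdot\,\rangle$ takes the value $q-|E_f\cap E_g|\ge\frac{q+1}2$ at $\chi_f$, and the opposite value at $\chi_g$. At every other $\chi_p$ its absolute value is at most $\frac{q-1}2$. So the vectors $\chi_f$ form a strictly antipodal set.

For each $f$, the edges $E_{f+\gamma}$ with $\gamma\in\FF_q$ form a perfect matching. This partitions the $q^{(q+1)/2}$ edges into $q^{(q-1)/2}$ classes. Each class has the barycenter $(\frac1q,\dots,\frac1q)$, which is not a $0/1$-vector. It remains to translate this point to the origin.
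\end{proof}

\section{Graphs of windmill polytopes}\label{sec:windmills}

We begin with the blades. Fix a norm $\|\cdot\|$ on $\RR^b$ with unit ball $B$, a finite set $X$ of unit vectors, and a number $0\le\eta<1$ such that
\begin{equation}\label{eq:net}
(1-\eta)B\subseteq\conv X .
\end{equation}
Let $k\ge3$ be the number of blades. On $(\RR^b)^k$ we use the norm
\[
\|(y_1,\dots,y_k)\|=\|y_1\|+\dots+\|y_k\| .
\]
Its unit ball is the convex hull of $\iota_1(B),\dots,\iota_k(B)$, where $\iota_i:\RR^b\to(\RR^b)^k$ is the inclusion of the $i$th factor.

Next take a hub $H\subset\RR^h$ with at least $k|X|$ classes, and assign distinct classes $H_{i,x}$ to the pairs $(i,x)\in\{1,\dots,k\}\times X$. Finally, let $0<r\le k-2$, and let $Y$ be a finite non-empty set of $k$-tuples of unit vectors in $\RR^b$. Thus an element of $Y$ makes one choice in every blade.

\begin{definition}
The \emph{windmill polytope} of these data is
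\[
P=\conv(A\cup W)\subset\RR^h\times(\RR^b)^k,
\]
where
\begin{align*}
A&=\bigl\{(z,\iota_i(x)):1\le i\le k,\ x\in X,\ z\in H_{i,x}\bigr\},\\
W&=\bigl\{(0,y/r):y\in Y\bigr\}.
\end{align*}
The first component of a point is its \emph{label}.
\end{definition}

The points of $A$ have pairwise distinct, non-zero labels. We now show that $P$ is edge-antipodal as soon as the tuples in $Y$ are not too close to each other, or to each other's negatives.

\begin{theorem}\label{thm:windmill}
Suppose that all distinct $y,y'\in Y$ satisfy
\begin{equation}\label{eq:separated}
\|y+y'\|\le2(1-\eta)r\qquad\text{and}\qquad\|y-y'\|\le2r .
\end{equation}
Then the windmill polytope $P$ is edge-antipodal. It has dimension at most $h+kb$ and at least $|Y|$ vertices. If the hub is strict and $r<k-2$, then $P$ is strictly edge-antipodal.
\end{theorem}

The proof is based on two lemmas, both of which assume \eqref{eq:separated}. The first one excludes edges. Its mechanism is the one by which $4$-cycles produce the non-edges of an edge polytope (see \cite[Section~3]{TZ}): The midpoint of the segment has a second representation.

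\begin{lemma}\label{lem:nonedges}
No edge of $P$ joins two points of $W$.
\end{lemma}

\begin{proof}
Averaging over the class $H_{i,x}$ shows that $(0,\iota_i(x))\in\conv A$. By \eqref{eq:net}, the set $\conv A$ therefore contains all points $(0,a)$ with $\|a\|\le1-\eta$. By \eqref{eq:separated}, the midpoint of two distinct points $w,w'\in W$ is of this form. Hence every face of $P$ that contains this midpoint also contains a point of $A$. But the segment $[w,w']$ contains no point of $A$, since all of its points have the label $0$.
\end{proof}

\begin{lemma}\label{lem:antipodal}
Every $w\in W$ is a vertex of $P$, and it is antipodal in $A\cup W$ to every $v\in A$. If $r<k-2$, then $w$ and $v$ are strictly antipodal.
\end{lemma}

\begin{proof}
Let $w=(0,y/r)$. For each $j$ choose a linear functional $\psi_j$ on $\RR^b$ of norm $1$ with $\psi_j(y_j)=1$, and put $\psi(a)=\sum_j\psi_j(a_j)$. Then $\psi$ has norm $1$, and $\psi(y)=k$. For $y'\in Y\setminus\{y\}$ we have $\pm\psi(y')=\psi(y\pm y')-k$, so \eqref{eq:separated} gives
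\begin{equation}\label{eq:psi}
|\psi(y')|\le2r-k .
\end{equation}
We regard functionals on $(\RR^b)^k$ as functionals on the whole space that ignore the label. Then $\psi(w)=k/r>1$, while $\psi\le1$ on $A$ and $\psi\le2-k/r<1$ on $W\setminus\{w\}$. So $w$ is a vertex of $P$.

Now let $v=(z,\iota_i(x))\in A$. Choose a functional $\xi$ on $\RR^b$ of norm $1$ with $\xi(x)=1$. We change $\psi$ in the $i$th blade only, and define
\[
\varphi(a)=\sum_{j\ne i}\psi_j(a_j)-\xi(a_i).
\]
Then $|\varphi|\le1$ on $A$, and $\varphi(v)=-1$. On tuples of unit vectors, $\varphi$ and $\psi$ differ by at most $2$. Together with \eqref{eq:psi} and $r\le k-2$, this yields
\begin{align*}
\varphi(w)&\ge\frac{k-2}r\ge1,\\
|\varphi(w')|&\le2-\frac{k-2}r\le1\qquad\text{for all }w'\in W\setminus\{w\}.
\end{align*}
Thus $\varphi$ attains its maximum on $A\cup W$ at $w$, and its minimum at $v$.

If $r<k-2$, then $\varphi(w)>1$ and $|\varphi(w')|<1$. So the maximum is attained only at $w$, and the minimum only at points of $A$. Since $z$ is a vertex of $\conv H$, there is a functional $\lambda$ on $\RR^h$ whose minimum on $H$ is attained only at $z$. The points of $A$ have distinct labels. Hence, for small $\varepsilon>0$, the functional $(z',a)\mapsto\varphi(a)+\varepsilon\lambda(z')$ has its unique maximum on $A\cup W$ at $w$, and its unique minimum at $v$.
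\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windmill}]
In view of Lemmas~\ref{lem:nonedges} and~\ref{lem:antipodal}, it only remains to treat two distinct points of $A$. Their labels $z,z'$ are distinct, so there is a functional $\lambda$ with $\lambda(z')<\lambda(z)$ that is maximal on $H$ at $z$ and minimal at $z'$. The points of $W$ have the label $0\in\conv H$. Therefore $\lambda$, applied to the labels, shows that our two points are antipodal in $A\cup W$.

If the hub is strict, then we can choose $\lambda$ such that these extrema on $H$ are unique. The classes of $z$ and of $z'$ have at least two points each, and both have barycenter $0$. Hence $\lambda(z')<0<\lambda(z)$, and the two points are strictly antipodal in $A\cup W$.
\end{proof}

For a first application we take hexagons as blades. Up to a linear isomorphism, the unit ball of $(\RR^2)^k$ is then the convex hull of the vectors $\pm(e_i-e_j)$, where $ij$ runs through the edges of the windmill graph with $k$ triangles. It has $6^k$ facets in dimension $2k$, and we can use all but a polynomial factor of them.

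\begin{corollary}\label{cor:hexagons}
For every $k\ge3$ there is an edge-antipodal polytope of dimension at most $2k+\lceil\log_2(12k)\rceil$ with at least $6^k/(2V_k)$ vertices, where $V_k=\sum_{i=0}^7\binom ki5^i$. In particular, $a(d)>2^d$ for all $d\ge231$.
\end{corollary}

\begin{proof}
Let $B$ be a regular hexagon with the vertex set $X=\{x_0,\dots,x_5\}$ in cyclic order, and let $\eta=0$ and $r=k-2$. The edge midpoints $m_i=\frac12(x_i+x_{i+1})$ are unit vectors, and
\[
m_i+m_{i+1}=\tfrac32x_{i+1},\qquad m_i+m_{i+2}=m_{i+1},\qquad m_i+m_{i+3}=0,
\]
with indices modulo $6$. So the sum of two distinct midpoints has norm at most $\frac32$. Consequently, if a $k$-tuple $y'$ of midpoints differs from both $y$ and $-y$ in at least $8$ positions, then $\|y\pm y'\|\le2k-4=2r$.

Choose a set $Y$ of such tuples greedily. Each choice rules out at most $2V_k$ of the $6^k$ tuples, so $|Y|\ge6^k/(2V_k)$. The hub of Example~\ref{ex:cube} with $h=\lceil\log_2(12k)\rceil$ has at least $6k$ classes. Now Theorem~\ref{thm:windmill} gives the first claim.

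For $k=110$ the dimension is at most $231$. We have $2V_{110}<5.1\cdot10^{15}$ and $(3/2)^{110}>2.3\cdot10^{19}$, so there are more than $4500\cdot2^{220}>2^{231}$ vertices. By Lemma~\ref{lem:pyramid} we can take pyramids until the dimension is $231$, and prisms from there on.
\end{proof}

\section{Edge-antipodal polytopes with many vertices}\label{sec:many}

We now turn to the growth of $a(d)$, starting with the upper bound. Its first step says that every vertex sticks out of the convex hull of the other ones by a definite amount. Swanepoel \cite{Sw} used an estimate of this kind to bound the distances between the vertices. We keep track of a separating functional as well.

\begin{lemma}\label{lem:protrusion}
Let $P\subset\RR^d$ be an edge-antipodal $d$-polytope, and let $D=P-P$. For every vertex $v$ there is a vector $\psi_v\in D^\circ$ such that
\[
\langle\psi_v,v-u\rangle\ge\frac1{d+1}\qquad\text{for all vertices }u\ne v .
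\]
\end{lemma}

\begin{proof}
Let $N$ be the set of neighbors of $v$ in the graph of $P$, and let $x\in\conv N$. By Carath\'eodory's theorem, $x$ is a convex combination of at most $d+1$ neighbors. One of them, say $u$, has weight at least $\frac1{d+1}$. Take a functional $\varphi$ that is maximal on $P$ at $v$ and minimal at $u$, scaled such that $\varphi(v-u)=1$. Then $\varphi\le1$ on $D$, and $\varphi(v-x)\ge\frac1{d+1}$.

This shows that $v-\conv N$ does not meet the interior of $\frac1{d+1}D$. By separating these two convex sets, we get $\psi_v\in D^\circ$ with $\langle\psi_v,v-u\rangle\ge\frac1{d+1}$ for all $u\in N$. In particular, $v$ is the unique maximum of $\langle\psi_v,\cdot\,\rangle$ on $P$. From any other vertex there is a path to $v$ in the graph of $P$ along which this functional increases. The path passes through $N$, so the inequality holds for all vertices $u\ne v$.
\end{proof}

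In the next proof we add to each vertex its normal vector, as Bronshtein \& Ivanov \cite{BI} do for points on a convex surface. For a related bound on the approximation of convex bodies, see Nasz\'odi, Nazarov \& Ryabogin \cite{NNR}.

\begin{lemma}\label{lem:upper}
There is an absolute constant $C$ such that $a(d)\le(Cd)^{d/2}$ for all $d\ge1$.
\end{lemma}

\begin{proof}
Let $P\subset\RR^d$ be an edge-antipodal $d$-polytope. We may assume that $0\in P$, so that $P\subseteq D=P-P$. By Theorem~\ref{thm:milman} in the appendix, we may also assume that each of $D$ and $D^\circ$ is covered by at most $C_0^d$ Euclidean unit balls.

Take the vectors $\psi_v$ from Lemma~\ref{lem:protrusion}. For each vertex $v$ choose a ball of the first covering that contains $v$, and a ball of the second one that contains $\psi_v$. This divides the vertices into at most $C_0^{2d}$ groups. Within one group, the points $p_v=v+\psi_v$ lie in a common ball of radius $2$. On the other hand, for $u\ne v$ we have
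\[
|p_u-p_v|^2\ge4\langle\psi_u-\psi_v,u-v\rangle\ge\frac8{d+1}.
\]
By Lemma~\ref{lem:volume}(i), a group has at most $(1+\sqrt{2d+2})^d$ members. Hence $P$ has at most $C_0^{2d}(1+\sqrt{2d+2})^d\le(3C_0^2\sqrt d\,)^d$ vertices.
\end{proof}

For the lower bound we replace the hexagons by fine approximations of Euclidean balls.

\begin{lemma}\label{lem:round}
Let $b\ge2$ and $k\ge11$, and let $q$ be an odd prime with
\[
q^{(q-1)/2}\ge k\,(1+\sqrt{2k})^b .
\]
Then there is a strictly edge-antipodal polytope of dimension at most $kb+q^2$ with at least $(k/308)^{k(b-1)/2}$ vertices.
\end{lemma}

\begin{proof}
We use the Euclidean norm on $\RR^b$, and we put $\eta=1/k$ and $r=k-3$.

Let $X$ be a maximal set of unit vectors with pairwise distances at least $\sqrt{2/k}$. Then $|X|\le(1+\sqrt{2k})^b$ by Lemma~\ref{lem:volume}(i). Every unit vector $u$ is within distance $\sqrt{2/k}$ of some $x\in X$, which means that $\langle u,x\rangle\ge1-1/k$. This proves \eqref{eq:net}. By our assumption on $q$, the strict hub of Lemma~\ref{lem:hub} has at least $k|X|$ classes.

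Next we construct $Y$. Let $n=k(b-1)$, and let $Q\subset(\RR^{b-1})^k=\RR^n$ be the cube with center $0$ and side length $\sqrt{2/(b-1)}$ whose edges are parallel to the axes. By Lemma~\ref{lem:volume}(ii), it contains a set $Z$ with pairwise distances at least $6$ and
\[
|Z|\ge\Bigl(\frac k{36\pi e}\Bigr)^{n/2}\ge\Bigl(\frac k{308}\Bigr)^{n/2}.
\]
Every $t=(t_1,\dots,t_k)\in Z$ satisfies $|t_j|^2\le\frac12$ for all $j$. We assign to it the tuple $y$ of unit vectors
\[
y_j=\Bigl(t_j,\sqrt{1-|t_j|^2}\Bigr)\in\RR^b,
\]
and we let $Y$ be the set of these tuples. Thus $|Y|=|Z|$.

It remains to check \eqref{eq:separated}. Let $y,y'\in Y$ be distinct, and put $s_j=|y_j-y_j'|$. Then $\sum_js_j^2\ge36$, and therefore
\[
\|y+y'\|=\sum_{j=1}^k\sqrt{4-s_j^2}\le\sum_{j=1}^k\Bigl(2-\frac{s_j^2}4\Bigr)\le2k-9<2\Bigl(1-\frac1k\Bigr)(k-3).
\]
Furthermore, $\langle y_j,y_j'\rangle\ge-\frac12+\frac12=0$, so $s_j\le\sqrt2$. As $k\ge11$, this gives $\|y-y'\|\le\sqrt2\,k\le2(k-3)$. The lemma now follows from Theorem~\ref{thm:windmill}.
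\end{proof}

\begin{lemma}\label{lem:lower}
For all sufficiently large $d$ there is a strictly edge-antipodal $d$-polytope with at least $\bigl(\frac d{5000\log d}\bigr)^{d/2}$ vertices.
\end{lemma}

\begin{proof}
Put $b=\lceil\log d\rceil+1$. By Bertrand's postulate there is a prime $q$ with $2b^2<q<4b^2$. Let $k=\lfloor(d-q^2)/b\rfloor$. Since $q^2=O(\log^4d)$, for large $d$ we have
\[
11\le\frac d{2\log d}\le k\le\frac d{\log d}
\qquad\text{and}\qquad
k(b-1)\ge d-q^2-b-k\ge d-\frac{2d}{\log d}.
\]
Moreover,
\[
k(1+\sqrt{2k})^b\le d^{\,b+1}\le e^{(b-1)(b+1)}\le q^{(q-1)/2}.
\]
So Lemma~\ref{lem:round} yields a strictly edge-antipodal polytope of dimension at most $d$. Its number of vertices is at least
\[
\Bigl(\frac d{616\log d}\Bigr)^{d/2-d/\log d}
\ge\Bigl(\frac d{616\log d}\Bigr)^{d/2}d^{-d/\log d}
=\Bigl(\frac d{616\,e^2\log d}\Bigr)^{d/2},
\]
and $616\,e^2<5000$. By Lemma~\ref{lem:pyramid} we can take pyramids until the dimension is exactly $d$.
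\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} together give our main result.

\begin{theorem}\label{thm:exponent}\label{thm:main}
There are absolute constants $c,C>0$ such that for all sufficiently large $d$, the maximum number $a(d)$ of vertices of an edge-antipodal $d$-polytope satisfies
\[
\Bigl(\frac{cd}{\log d}\Bigr)^{d/2}\le a(d)\le(Cd)^{d/2}.
\]
In particular, $a(d)=d^{(1/2+o(1))d}$. The same bounds hold for strictly edge-antipodal polytopes.
\end{theorem}

By Proposition~\ref{prop:norm}, this also gives an asymptotic answer in the setting of Lawlor \& Morgan. In Euclidean space the only subequilateral polytopes are the regular simplices \cite{Sw}, but smoothness and strict convexity of the norm do not affect the exponent.

\begin{corollary}\label{cor:smooth}
The maximum number of vertices of a subequilateral polytope in a $d$-dimensional normed space is $d^{(1/2+o(1))d}$. This remains true if only smooth and strictly convex norms are allowed.
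\end{corollary}

\begin{remark*}
The two bounds in Theorem~\ref{thm:main} differ by a factor of the form $(C'\log d)^{d/2}$, and we do not know which one is closer to the truth. The logarithm enters because the unit sphere of a blade has dimension $b-1$. So each blade wastes one dimension, and we can only afford about $d/\log d$ blades. It is also open in which dimension the cube first fails to be extremal. By \cite{BBB} and Corollary~\ref{cor:hexagons}, this dimension lies between $4$ and $231$.
\end{remark*}

\section*{Appendix: Packings and coverings}

This appendix contains the estimates quoted in Section~\ref{sec:many}. A set in $\RR^n$ is \emph{$\rho$-separated} if any two of its points have Euclidean distance at least $\rho$. The following volume bounds are standard.

\begin{lemma}\label{lem:volume}
Let $\rho>0$.
\begin{compactenum}[\rm(i)]
\item A $\rho$-separated subset of a ball of radius $R$ in $\RR^n$ has at most $(1+2R/\rho)^n$ points.
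\item A cube of side length $\sigma$ in $\RR^n$ contains a $\rho$-separated set with at least $\bigl(\frac{\sigma^2n}{2\pi e\rho^2}\bigr)^{n/2}$ points.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) The open balls of radius $\rho/2$ around the points are disjoint, and they lie in a ball of radius $R+\rho/2$.

(ii) Take a maximal $\rho$-separated subset of the cube. The balls of radius $\rho$ around its points cover the cube. Since $\Gamma(t+1)\ge(t/e)^t$, each of them has volume
\[
\frac{\pi^{n/2}\rho^n}{\Gamma(\frac n2+1)}\le\Bigl(\frac{2\pi e\rho^2}n\Bigr)^{n/2}.\qedhere
\]
\end{proof}

The one deep result that we use is the existence of $M$-ellipsoids. It is needed only for the upper bound.

\begin{theorem}[{Milman \cite{Mil}; see also \cite[Chap.~7]{Pis}}]\label{thm:milman}
There is an absolute constant $C_0$ with the following property. For every origin-symmetric convex body $D\subset\RR^d$ there is an invertible linear map $T$ such that each of the bodies $TD$ and $(TD)^\circ$ can be covered by at most $C_0^d$ translates of the Euclidean unit ball.
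\end{theorem}

\end{document}
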